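# Exact laws for the multiscale permutation entropy of laser beam wandering in isotropic turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

The permutation entropy of an integrated beam-wandering record is known from experiments to pass, as the delay grows, from a noisy smooth regime to the value of a fractional Brownian motion with Hurst exponent $H=5/6$. We derive this crossover from an optical model and prove quantitative laws for it. For patterns of length $D=3$, an entropy minimum exists exactly when the noise is below an explicit threshold. For every $D\ge3$ and weak noise, the position of the minimum scales as the $2/3$ power of the noise-to-signal ratio. Two entropy values determine that ratio without a background record. We also construct an ordinal estimator of $H$ whose limit is independent of the noise. At $H=5/6$ its sampling error for $M$ points is $O(M^{-1/2})$, compared with $M^{-1/3}$ for the usual estimator. Our main result holds for a broad class of Gaussian processes with stationary increments: as $D\to\infty$, the normalized permutation entropy converges to $1-H$ at every delay and noise level. The next term gives the whole crossover curve in closed form.

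## I. Introduction

Refractive index fluctuations deflect a laser beam that crosses turbulent air, and the motion of its centroid has a long memory. Kolmogorov theory associates turbulent wavefronts with fractional Brownian motion (fBm) of Hurst exponent $H=5/6$ [1], and this exponent has been measured in laboratory beam wandering [2]. Standard fBm is the centered Gaussian process with $B_H(0)=0$ and $\mathbb E[B_H(t)-B_H(s)]^2=|t-s|^{2H}$.

Olivares *et al.* [3] studied such records with the permutation entropy (PE) of Bandt and Pompe [4]. By varying the delay, they found a crossover from an integrated process with electronic noise to fBm with $H=5/6$. They also proposed an entropy ratio, $\Gamma_D$, as a qualitative measure of the noise. Their interpretation rests on simulations with an imposed crossover. It gives no formula connecting the entropy curve to the noise or to $H$.

Existing theory covers part of this problem. Bandt and Shiha [5] computed Gaussian pattern probabilities for lengths $D\le4$. Longer patterns lead to multidimensional integrals, even for a random walk [6]. Gutjahr *et al.* [7] related three-point patterns at large delays to $H$, including for the Cauchy correlations that arise below. The associated estimator is asymptotically normal for $H<3/4$ [8], but for $H>3/4$ it converges only at the rate $M^{2H-2}$ [9].

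For long patterns, the PE per symbol of a piecewise monotone map tends to its Kolmogorov–Sinai entropy [10]. Amigó *et al.* [11] treated random signals by classifying the growth of the number of allowed patterns. White noise and all fBms fall in the same class, within which they compared entropies numerically. To our knowledge, the growth law of the PE itself has not been determined for fBm.

In this paper we prove that the unnormalized PE obeys

$$S_D=(1-H)\,D\ln D+cD+o(D),$$

and we identify $c$. Noise and crossover affect only this second coefficient. We also obtain exact results for the short patterns used in experiments. The work is analytical, and no new measurements or simulations are reported.

Section II sets up the model and Section III recalls the ordinal quantities. Section IV contains the results and their proofs, and Section V summarizes them and states their limits.

## II. Model

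Consider a collimated beam of intensity proportional to $e^{-2r^2/W^2}$. In geometrical optics, each thin slab of air deflects the centroid in proportion to the intensity-weighted transverse gradient of the refractive index [12]. We take an index spectrum proportional to $C_n^2\,k^{-2H-2}e^{-k^2/k_m^2}$, with $1/2<H<1$ and infinite outer scale. Kolmogorov turbulence corresponds to $H=5/6$.

For the time dependence we adopt random sweeping [13]. Each slab is carried by an isotropic Gaussian velocity of variance $U^2$ per component. The centroid coordinate $\theta(t)$ is a sum over many independent slabs and is taken to be Gaussian. Its covariance is proportional to

$$C_n^2\int_0^\infty k^{1-2H}\exp\!\left[-k^2\left(\frac{W^2}{4}+\frac1{k_m^{2}}+\frac{U^2t^2}{2}\right)\right]dk .$$

Evaluating the integral and normalizing the variance gives

$$\mathbb E\,\theta(0)\theta(t)=C(t/w),\qquad C(s)=(1+s^2)^{H-1},\tag{1}$$

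where $w^2=(W^2/2+2/k_m^2)/U^2$. This covariance belongs to the Cauchy class [14].

Time is measured in sampling periods. The detector returns $y_t=\int_{t-1}^t\theta(s)\,ds+\varepsilon g_t$, where $\varepsilon>0$ is the noise-to-signal ratio (NSR). Throughout, $g,g_0,g_1,\dots$ are independent standard normal variables, independent of the signal. As in Ref. [3], we analyze the cumulative sum of the record. It consists of samples of

$$X(t)=\int_0^t\theta(s)\,ds+\varepsilon B_{1/2}(t).$$

With $u=\tau/w$ and $\mu=\varepsilon^2/w$, the variance of $X(t+\tau)-X(t)$ is $w^2v_\mu(u)$, where

$$v_\mu(u)=v(u)+\mu u,\qquad v(u)=2\int_0^u(u-s)C(s)\,ds.\tag{2}$$

We have $2\int_0^u sC(s)\,ds=[(1+u^2)^H-1]/H$ and

$$\int_0^uC(s)\,ds=\frac{u^{2H-1}}{2H-1}-\frac{\mu_c}{2}+O(u^{2H-3}),$$

where the constant is a beta integral:

$$\mu_c=2\int_0^\infty[s^{2H-2}-C(s)]\,ds=-\frac{\sqrt\pi\,\Gamma(\frac12-H)}{\Gamma(1-H)}>0.\tag{3}$$

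Therefore, with $a=1/[H(2H-1)]$,

$$v_\mu(u)=a\,u^{2H}+(\mu-\mu_c)\,u+O(1),\qquad u\to\infty.\tag{4}$$

At long delays, smoothing by the beam thus acts as a negative amount of white noise. For $H=5/6$, $a=9/5$ and $\mu_c\approx1.294$.

## III. Permutation entropy

The ordinal pattern of $X(t),X(t+\tau),\dots,X(t+(D-1)\tau)$ is the permutation $\pi$ that sorts these values. Its distribution $p(\pi)$ does not depend on $t$. The PE and its normalized version are

$$S_D=-\sum_\pi p(\pi)\ln p(\pi),\qquad \mathcal H_D^\tau=\frac{S_D}{\ln D!}.$$

For given $D$ and $H$, they depend only on $u$ and $\mu$. We treat $u$ as a continuous variable. The delay-independent value for fBm with the same $H$ is written $S_D^{\rm fBm}$.

Two elementary relations will be needed. For $D=3$, let $\alpha$ be the probability that the middle value is a turning point, and $\rho$ the correlation of adjacent increments. Then [5]

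$$\rho=\frac{v_\mu(2u)}{2v_\mu(u)}-1=\cos\pi\alpha,\qquad S_3=-(1-\alpha)\ln\frac{1-\alpha}{2}-\alpha\ln\frac\alpha4.\tag{5}$$

In our model $\rho>0$, so $\alpha<1/2$ and $dS_3/d\rho<0$.

For general $D$, let $q$ be the probability of a non-monotone pattern. The symmetry $X\to-X$ groups the patterns into equiprobable pairs. Hence

$$0\le S_D-\ln2+q\ln q+(1-q)\ln(1-q)\le q\ln D!.\tag{6}$$

As an example, take fBm with $H\to1$. The increments become perfectly correlated, so $q\to0$ and $\mathcal H_5\to\ln2/\ln120\approx0.145$. The value $0.52$, obtained from finite simulations in Ref. [3], is therefore not a lower bound for the PE of fBm.

## IV. Results and discussion

We begin with the shape of the entropy curve.

**Theorem 1 (crossover and noise threshold).**

*(a) For every $D\ge3$, $S_D(u)$ tends to the Gaussian random walk value as $u\to0$. As $u\to\infty$,*

$$S_D(u)=S_D^{\rm fBm}+c_D(\mu-\mu_c)\,u^{1-2H}+O(u^{2-4H}),\tag{7}$$

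*where $c_D$ depends only on $D$ and $H$, and $c_3>0$.*

*(b) If $\mu\ge\mu_c$, then $S_3(u)$ is strictly decreasing. If $\mu<\mu_c$, it decreases strictly to a single minimum below $S_3^{\rm fBm}$ and then increases strictly.*

*Proof.* Pattern probabilities are positive smooth functions of a nondegenerate increment covariance matrix, and they are unchanged when the matrix is rescaled. As $u\to0$, the matrix determined by $v_\mu$, divided by $\mu u$, tends to the identity $I$. By Eq. (4), the same matrix divided by $au^{2H}$ equals the fBm matrix plus $a^{-1}(\mu-\mu_c)u^{1-2H}I+O(u^{-2H})$. Taylor's formula gives Eq. (7).

For $0<r<1$, put

$$F_r(u)=v_\mu(2u)-2(1+r)v_\mu(u)=2v_\mu(u)\,[\rho(u)-r].$$

Then $F_r(0)=0$, $F_r'(0)=-2r\mu<0$, and

$$F_r''(u)=4C(u)\left[\frac{2C(2u)}{C(u)}-1-r\right].$$

The ratio $2C(2u)/C(u)$ decreases strictly from $2$ to $1+\rho_\infty$, where $\rho_\infty=2^{2H-1}-1$ is the limit of $\rho$. Thus $F_r$ is first convex and afterwards, possibly, concave. It follows that every set $\{u:\rho(u)>r\}$ is an interval. Since $\rho$ is positive and analytic with $\rho(0^+)=0$, it either increases strictly throughout or has a single maximum.

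The second case occurs exactly when $F_{\rho_\infty}$ is positive somewhere. This function is strictly convex, so $F_{\rho_\infty}(u)/u$ increases strictly. By Eq. (4) its limit is $2\rho_\infty(\mu_c-\mu)$. Together with $dS_3/d\rho<0$, this proves (b) and $c_3>0$. ∎

For Kolmogorov turbulence the threshold is ${\rm NSR}^2\approx1.294\,w$. The leading correction to the plateau decays only as $\tau^{-2/3}$. When the noise is weak, the minimum can be located for every pattern length.

**Theorem 2 (position and depth of the minimum).** *Fix $D\ge3$, let "range" denote maximum minus minimum, and set*

$$\Lambda_D(x)=\frac1{\sqrt{2\pi}}\;\mathbb E\operatorname*{range}_{1\le k\le D-1}\left(\sqrt{2-2H}\,x\,k\,g_0+x^{-1/2}g_k\right).$$

*This function has a unique minimizer $k_D$ on $(0,\infty)$. For small $\mu$, $S_D$ attains a global minimum. As $\mu\to0$, every minimizing delay $\tau_*$ satisfies*

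$$\tau_*\sim k_D(\varepsilon w)^{2/3},\qquad \min S_D-\ln2\sim\tfrac13\Lambda_D(k_D)\,\mu^{1/3}\ln\frac1\mu.\tag{8}$$

*In particular, $k_3=(2-2H)^{-1/3}$, which equals $3^{1/3}$ for $H=5/6$.*

*Proof.* The expected range of $skg_0+rg_k$ is convex in $(s,r)$ and even in each variable. It is therefore nondecreasing in each variable for $s,r\ge0$. Since $x$ and $x^{-1/2}$ are convex, so is $\Lambda_D$. It is also analytic, and

$$\Lambda_D(x)\ge\Lambda_3(x)=\pi^{-1}\sqrt{(2-2H)x^2+2/x},$$

which diverges at both ends. The minimizer is thus unique, and the last formula gives $k_3$.

Suppose that $\vartheta^2=u^2+\mu/u\to0$. The increments $\xi_k=[X(k\tau)-X((k-1)\tau)]/\tau$ have covariances

$$\mathbb E\,\xi_k\xi_l=1-(1-H)u^2\left[(k-l)^2+\tfrac16\right]+\frac\mu u\,\delta_{kl}+O(u^4).$$

Write $\xi_k=b_k\xi_1+e_k$, with the vector $e$ independent of $\xi_1$. Then $b_k=1+O(\vartheta^2)$ and $\mathbb Ee_k^2=O(\vartheta^2)$. The pattern is non-monotone exactly when $-\xi_1$ lies between the smallest and the largest $e_k/b_k$. The density of $\xi_1$ at $z$ is $(2\pi)^{-1/2}+O(\vartheta^2+z^2)$. Conditioning on $e$ gives

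$$q=(2\pi)^{-1/2}\,\mathbb E\operatorname{range}\xi_k+O(\vartheta^2).$$

The expected range is a continuous function, homogeneous of degree $1/2$, of the quantities

$$\mathbb E(\xi_k-\xi_l)^2=(2-2H)u^2(k-l)^2+2\mu/u+O(u^4),\qquad k\ne l.$$

It is at least a constant times $\vartheta$. Consequently, uniformly as $\vartheta\to0$,

$$q=\mu^{1/3}\Lambda_D(u\mu^{-1/3})\,[1+o(1)].\tag{9}$$

By Eq. (6), $S_D-\ln2\sim q\ln(1/q)$ as $q\to0$. Hence $S_D\to\ln2$ at $u_0=k_D\mu^{1/3}$. The two end limits in Theorem 1(a) exceed $\ln2$ and do not depend on $\mu$. A global minimizer $u_*$ therefore exists for small $\mu$, and $S_D(u_*)\to\ln2$.

The increments are positively correlated, so Slepian's inequality gives $1-q\ge2^{2-D}$. Equation (6) then forces $q(u_*)\to0$. Since $\alpha\le q$, we obtain $\rho(u_*)\to1$. Because $v(u)\le u^2$,

$$\rho(u)\le\frac{\rho(u)|_{\mu=0}}{1+\mu/u}.$$

The numerator is continuous, is smaller than one for $u>0$, and tends to $\rho_\infty<1$. Thus $u_*\to0$ and $\mu/u_*\to0$, so Eq. (9) applies at $u_*$.

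Finally, $S_D(u_*)\le S_D(u_0)$ implies $\Lambda_D(u_*\mu^{-1/3})\le[1+o(1)]\Lambda_D(k_D)$. Hence $u_*\mu^{-1/3}\to k_D$, and Eq. (8) follows. ∎

At fixed $w$ and fixed electronic noise, $\varepsilon^2\propto1/C_n^2$. The model then predicts $\tau_*\propto(C_n^2)^{-1/3}$, so in strong turbulence the minimum moves below one sampling period. This is qualitatively consistent with Ref. [3], where the strongest turbulence shows no minimum.

We next recover the noise and the Hurst exponent from ordinal data. Let $\alpha_j$ and $\rho_j$ be the quantities of Eq. (5) at delay $2^j\tau$, and put $r_j=2(1+\rho_j)$. Each is determined by $S_3$ at that delay. The usual estimator [7–9] is the sample version of $\frac12\log_2r_0$. We replace this expression by

$$H_\tau=\frac12\log_2\frac{r_0\,(r_1r_2-6r_1+8)}{r_0r_1-6r_0+8}.\tag{10}$$

Combining scales to cancel a Brownian component [15], and filtering to remove slow fluctuations [16], are known devices for power variations. Equation (10) achieves both with turning frequencies alone.

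**Theorem 3 (noise and Hurst exponent).** *Let $G(u)=v(2u)-2v(u)$.*

*(a) For known $H$, the entropies $\mathcal H_3^\tau$ and $\mathcal H_3^{2\tau}$ determine $w$ and $\varepsilon$. The equation $G(2u)/G(u)=r_0\rho_1/\rho_0$ has a unique solution $u$, and*

$$w=\frac\tau u,\qquad \varepsilon^2=\frac{\tau}{u^2}\left[\frac{G(u)}{2\rho_0}-v(u)\right].\tag{11}$$

*(b) $H_\tau$ does not depend on $\varepsilon$, and $H_\tau=H+O(u^{-2H})$ as $u\to\infty$.*

*(c) Fix an integer $\tau$. Let $\hat H_\tau$ be Eq. (10) evaluated with the turning frequencies $\hat\alpha_j$ of a record of length $M$. If $H<7/8$, then $\hat H_\tau-H_\tau=O(M^{-1/2})$ in probability.*

*Proof.* (a) Equation (5) gives $G(u)=2\rho_0v_\mu(u)$ and $r_j=v_\mu(2^{j+1}u)/v_\mu(2^ju)$, from which the identities follow. For uniqueness, write

$$G(u)=2u^2\int_0^2(1-|z-1|)\,C(uz)\,dz.\tag{12}$$

After substituting $u=e^x$ and $z=e^y$, the integrand, including the Jacobian, is jointly log-concave in $(x,y)$. Marginals of log-concave functions are log-concave [17], so $\ln G(e^x)$ is concave. Hence $G(2u)/G(u)$ is nonincreasing. It is analytic, with distinct limits $4$ and $2^{2H}$, so it decreases strictly.

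(b) The fraction in Eq. (10) equals $P(2u)/P(u)$, where

$$P(u)=v_\mu(4u)-6v_\mu(2u)+8v_\mu(u)=G(2u)-4G(u).$$

This combination annihilates both $u$ and $u^2$. It is negative by Eq. (12), so $H_\tau$ is well defined. Equation (4) gives $P(u)=a(2^{2H}-2)(2^{2H}-4)u^{2H}+O(1)$, which proves (b).

(c) Up to $O(1/M)$ edge terms, each $\hat\alpha_j$ is the time average of a bounded even function of the window $\mathbf y_t=(y_{t+1},\dots,y_{t+8\tau})$. By Eq. (1), the cross-covariance matrix of $\mathbf y_0$ and $\mathbf y_t$ is

$$R_t=C(t/w)\,\mathbf 1\mathbf 1^{\mathsf T}+O(t^{2H-3}),$$

where $\mathbf 1$ is the vector of ones.

Let $\varphi$ be any bounded even function, and let $A$ be the Hessian of $\mathbf m\mapsto\mathbb E\varphi(\mathbf y_0+\mathbf m)$ at zero. The covariance of $\varphi(\mathbf y_0)$ and $\varphi(\mathbf y_t)$ is a smooth even function of $R_t$ near zero. Differentiating the joint Gaussian density twice gives

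$$\operatorname{Cov}[\varphi(\mathbf y_0),\varphi(\mathbf y_t)]=\tfrac12\operatorname{tr}(R_t^{\mathsf T}AR_tA)+O(\|R_t\|^4),$$

and therefore

$$\operatorname{Cov}[\varphi(\mathbf y_0),\varphi(\mathbf y_t)]=\tfrac12C(t/w)^2(\mathbf 1^{\mathsf T}A\mathbf 1)^2+O(t^{4H-5})+O(t^{8H-8}).\tag{13}$$

For $H<7/8$, Eq. (13) implies $\operatorname{Var}\hat\alpha_j=o(M^{-1/2})$. The quadratic Taylor remainder of $\hat H_\tau$ is thus $o(M^{-1/2})$ in probability. The linear term is the centered time average of $\varphi=\sum_j(\partial H_\tau/\partial\alpha_j)\chi_j$, where $\chi_j$ indicates a turn at delay $2^j\tau$.

Now add the same independent offset $\sqrt c\,g$ to every $y_t$. This adds a quadratic term to $v_\mu$ and leaves $H_\tau$ unchanged. Differentiating at $c=0$ gives

$$0=\frac{d}{dc}\,\mathbb E\varphi(\mathbf y_0+\sqrt c\,g\mathbf 1)\Big|_{c=0}=\tfrac12\mathbf 1^{\mathsf T}A\mathbf 1 .$$

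The first term of Eq. (13) vanishes for this $\varphi$, and the other two are summable. The linear term therefore has variance $O(1/M)$. ∎

The Kolmogorov exponent lies between $3/4$ and $7/8$. For this exponent, Eq. (10) improves the sampling error from order $M^{-1/3}$ [9] to $O(M^{-1/2})$. It also reduces the crossover bias from order $\tau^{-2/3}$ to $O(\tau^{-5/3})$, and it removes the noise bias at every delay.

We now turn to the main result, which identifies what the normalized PE measures. It does not rely on the optical model. Let $L$ be the occupation density (local time) of standard fBm on $[0,1]$, and define

$$\kappa_H=-\mathbb E\int L(x)\ln L(x)\,dx.$$

**Theorem 4 (long-pattern law).** *Let $X_1,X_2,\dots$ have centered stationary Gaussian increments, with covariances $(2\pi)^{-1}\int_{-\pi}^{\pi}e^{ik\lambda}f(\lambda)\,d\lambda$. Suppose that $\mathbb E(X_{k+1}-X_1)^2\sim\sigma^2k^{2H}$, with $\sigma>0$ and $0<H<1$, and that*

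$$h=\frac12\ln(2\pi e)+\frac1{4\pi}\int_{-\pi}^{\pi}\ln f(\lambda)\,d\lambda>-\infty.$$

*Then $\kappa_H$ is finite and, as $D\to\infty$,*

$$S_D=(1-H)\,D\ln D+(h-\ln\sigma-1-\kappa_H)\,D+o(D).\tag{14}$$

*In particular, $S_D/\ln D!\to1-H$.*

The proof shows that a long pattern, together with a histogram of negligible entropy, determines the series to a fine resolution. Correcting the PE by the size of the ordinal cells was proposed for chaotic signals by Politi [18]. The second-moment computation is the classical one for Gaussian local times [19].

*Proof.* Write $n=D$ and $Y_i=(X_i-X_1)/(\sigma n^H)$. The variance of $Y_i-Y_j$ lies between two positive multiples of $(|i-j|/n)^{2H}$. Convergence of the covariances and Kolmogorov's tightness criterion show that the interpolated path converges in law to $B_H$ in $C[0,1]$. By the Sudakov–Fernique comparison with fBm, the range $\mathcal R_n$ of the $Y_i$ has bounded expectation.

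Consider the nested grids of widths $\delta=2^{-j}\le1$, all shifted by one independent uniform variable on $[0,1)$. Let $N_k$ be the number of $Y_i$ in cell $k$, and let $\ell_\delta$ be the histogram with height $N_k/(n\delta)$ on that cell. Define

$$J_n(\delta)=-\mathbb E\int\ell_\delta\ln\ell_\delta,\qquad Q_n(\delta)=\mathbb E\int\ell_\delta^2 .$$

Choose a dyadic $\delta_n$ within a factor of two of $n^{-(1+H)/2}$. Then $n\delta_n\to\infty$, while the cell width in the original units, $\eta=\sigma n^H\delta_n$, tends to zero.

*Step 1: $J_n(\delta_n)\to\kappa_H$.* Let $\delta'<\delta$. On an occupied cell of width $\delta$, the function $\ell_{\delta'}$ has mean $m=\ell_\delta$ and some root-mean-square deviation $d$. Jensen's inequality and $\ln(1+x^2)\le x$ give

$$0\le\int_{\rm cell}\ell_{\delta'}\ln\frac{\ell_{\delta'}}m\le\delta m\ln\!\left(1+\frac{d^2}{m^2}\right)\le\delta d.$$

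The occupied cells have total length at most $\mathcal R_n+2$, and $\sum\delta d^2=\int\ell_{\delta'}^2-\int\ell_\delta^2$. Summing over cells and applying the Cauchy–Schwarz inequality twice yields

$$0\le J_n(\delta)-J_n(\delta')\le c\,[Q_n(\delta')-Q_n(\delta)]^{1/2},\tag{15}$$

with $c$ independent of $n$, $\delta$ and $\delta'$.

Averaging over the grid shift gives

$$Q_n(\delta)=\frac1{n^2}\sum_{i,j}\mathbb E\,T_\delta(Y_i-Y_j),\qquad T_\delta(x)=\frac1\delta\left(1-\frac{|x|}\delta\right)_+ .$$

The diagonal contributes $1/(n\delta)$. Since $T_\delta$ has unit integral, each off-diagonal expectation is at most $[2\pi\mathbb E(Y_i-Y_j)^2]^{-1/2}$. Hence

$$\limsup_n Q_n(\delta_n)\le Q_*:=\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_0^1\frac{ds\,dt}{|s-t|^H}<\infty.$$

For fixed $\delta$, $Q_n(\delta)$ and $J_n(\delta)$ converge to the corresponding quantities $Q(\delta)$ and $J(\delta)$ for the occupation measure of $B_H$. For $J_n$, this uses two facts. The limit path spends zero time on cell boundaries, and the bounds $\ln\delta\le-\int\ell_\delta\ln\ell_\delta\le\ln(\mathcal R_n+2)$ give uniform integrability.

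By dominated convergence, $Q(\delta)\uparrow Q_*$ as $\delta\to0$. The histograms of $B_H$ thus form an $L^2$-bounded martingale, which converges to $L$, and $\mathbb E\int L^2=Q_*$. The argument for Eq. (15), with $L$ in place of $\ell_{\delta'}$, gives

$$0\le J(\delta)-\kappa_H\le c\,[Q_*-Q(\delta)]^{1/2}.$$

In particular $\kappa_H$ is finite. Taking $\delta'=\delta_n$ in Eq. (15), we find

$$\limsup_n|J_n(\delta_n)-\kappa_H|\le2c\,[Q_*-Q(\delta)]^{1/2}.$$

Letting $\delta\to0$ completes this step.

*Step 2: lower bound on $S_n$.* From now on the grid has width $\delta_n$. Write $\mathsf S[\cdot]$ for Shannon entropy and $\mathsf h[\cdot]$ for differential entropy. Let $Z_i=X_i-X_1+Z_1$, where $Z_1$ is the grid offset in the original units, uniform on $[0,\eta)$. The cell labels are $\beta_i=\lfloor Z_i/\eta\rfloor$, with $\beta_1=0$.

Let $K$ be the number of cells from the lowest to the highest occupied one. Then $\mathbb EK\le\mathbb E\mathcal R_n/\delta_n+2=O(n^{(1+H)/2})$. The count vector $N=(N_k)$ is specified by its two end labels, each of modulus at most $K$, and by $K$ integers between $0$ and $n$. Therefore

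$$\mathsf S[N]\le2+2\ln(1+\mathbb EK)+\mathbb EK\ln(n+1)=o(n).$$

The pair $(\pi,N)$ determines the cell of every point and the order within each cell. It confines $Z$ to a set of volume at most $\eta^n/\prod_kN_k!$. Hence

$$\mathsf h[Z]\le S_n+\mathsf S[N]+n\ln\eta-\mathbb E\sum_k\ln N_k!.$$

By the Kolmogorov–Szegő formula, $h$ is the differential entropy rate of the increments, so $\mathsf h[Z]\ge\ln\eta+(n-1)h$. It follows that

$$S_n\ge n(h-\ln\eta)+\mathbb E\sum_k\ln N_k!-o(n).\tag{16}$$

*Step 3: upper bound on $S_n$.* The labels and the orders within cells determine $\pi$, so

$$S_n\le\mathsf S[\beta]+\mathbb E\sum_k\ln N_k!.$$

Replace each $Z_i$ by an independent uniform point $\tilde Z_i$ of its cell. Then $\mathsf h[\tilde Z]=\mathsf S[\beta]+n\ln\eta$, and each increment changes by less than $2\eta$.

Fix $p$. Let $a_1,\dots,a_p$ be the coefficients of the best linear predictor of an increment of $X$ from the preceding $p$ increments, and let $s_p^2$ be its error variance. Applied to the increments of $\tilde Z$, this predictor has root-mean-square error at most $s_p+2\eta(1+\sum_j|a_j|)$. The chain rule and the Gaussian maximum-entropy bound give

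$$\limsup_n\frac{\mathsf h[\tilde Z]}n\le\frac12\ln(2\pi e\,s_p^2),$$

because $\eta\to0$ and the first $p+1$ coordinates contribute at most a constant. The right side tends to $h$ as $p\to\infty$. Thus Eq. (16) is an equality up to $o(n)$.

*Step 4: conclusion.* Stirling's formula has a total error $O(\mathbb EK\ln n)=o(n)$ over the cells, so

$$\mathbb E\sum_k\ln N_k!=n\,[\ln(n\delta_n)-1-J_n(\delta_n)]+o(n).$$

Substituting $\eta=\sigma n^H\delta_n$ and using Step 1 gives Eq. (14). ∎

The constant can be evaluated for pure electronic noise, whose cumulative sum is a random walk. Brownian local time satisfies $\Pr[L(x)>l]=\Pr(|g|>|x|+l)$ [20]. Hence $\mathbb E\int L^p=2\,\mathbb E|g|^{p+1}/(p+1)$. Differentiating at $p=1$ gives $\kappa_{1/2}=(\gamma+\ln2-1)/2$, where $\gamma$ is Euler's constant. Therefore

$$S_D^{\rm walk}=\frac D2\,[\ln(\pi D)-\gamma]+o(D).$$

For beam wandering, Theorem 4 gives the entropy curve over all delays and noise levels. Put $\nu=H-\frac12$, $A_H=4^\nu\sqrt\pi\,\Gamma(\nu)/\Gamma(1-H)$, $\lambda_k=|\lambda+2\pi k|$, and

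$$\Phi(\omega)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,\omega^\nu K_\nu(\omega)+\frac{\mu}{A_H}\,\omega^{2\nu},$$

where $K_\nu$ is the modified Bessel function.

**Corollary (crossover for long patterns).** *In the model of Section II, $\mathcal H_D^\tau\to1-H$ for all $\tau$, $w$ and $\varepsilon$. Moreover,*

$$\Delta(u):=\lim_{D\to\infty}\frac{S_D(u)-S_D^{\rm fBm}}D=\frac1{2\pi}\int_0^\pi\ln\frac{\sum_{k\in\mathbb Z}\lambda_k^{-2H-1}\,\Phi(\lambda_k/u)}{\sum_{k\in\mathbb Z}\lambda_k^{-2H-1}}\,d\lambda.\tag{17}$$

*At each delay, $\Delta$ increases strictly with the noise. If $\mu\ge\mu_c$, it decreases strictly to zero as $u$ grows. If $\mu<\mu_c$, it has a negative global minimum.*

*Proof.* Basset's integral for $K_\nu$ shows that the Fourier transform of $C$, plus the noise level $\mu$, equals $A_H|\omega|^{-2\nu}\Phi(|\omega|)$. The increments of $X/w$ at delay $\tau$ therefore have spectral density

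$$f(\lambda)=4A_Hu^{2H}\sin^2(\lambda/2)\sum_k\lambda_k^{-2H-1}\Phi(\lambda_k/u)\ \ge\ \mu u .$$

Theorem 4 applies with $\sigma^2=au^{2H}$. Replacing $\Phi$ by $1$ gives fBm with the same $\sigma$, because $A_H|\omega|^{-2\nu}$ is the Fourier transform of $|s|^{2H-2}$. Subtracting the two expansions gives Eq. (17), which is strictly increasing in $\mu$.

We have $\Phi(0)=1$. The identity $(\omega^\nu K_\nu)'=-\omega^\nu K_{1-\nu}$ gives

$$\Phi'(\omega)=\frac{2\nu}{A_H}\,\omega^{2\nu-1}[\mu-\mu_c\psi(\omega)],\qquad \psi(\omega)=\frac{2^\nu\omega^{1-\nu}K_{1-\nu}(\omega)}{\Gamma(1-\nu)}.$$

By the same identity, $\psi$ decreases strictly from $1$ to $0$. If $\mu\ge\mu_c$, then $\Phi$ increases strictly, so $\Delta$ decreases strictly.

For any $\mu$, the ratio $[\Phi(\omega)-1]/\omega^{2\nu}$ is bounded and tends to $(\mu-\mu_c)/A_H$ at zero. The ratio $\sum_k\lambda_k^{-2}/\sum_k\lambda_k^{-2H-1}$ is also bounded. By dominated convergence, $u^{2\nu}\Delta(u)$ tends to a positive multiple of $\mu-\mu_c$ as $u\to\infty$. As $u\to0$, the noise term makes $\Delta\to+\infty$. For $\mu<\mu_c$, the continuous function $\Delta$ therefore attains a negative minimum. ∎

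The noise threshold is thus the same for $D=3$ and for $D\to\infty$. The corollary also clarifies the quantifier $\Gamma_D$ of Ref. [3], defined as the PE of the signal divided by that of the background at $\tau=1$. For a white background, $\Gamma_D\to2(1-H)$, which is $1/3$ in Kolmogorov turbulence whatever the NSR. Its sensitivity to noise is a finite-$D$ effect, whereas Eq. (11) returns the NSR itself.

## V. Conclusions

We have derived the crossover reported in Ref. [3] from an optical model, together with a noise threshold for the entropy minimum, the position and depth of that minimum, and the leading correction to the plateau. Three-point patterns determine the NSR exactly. They also give an estimate of $H$ that is free of noise bias and, at $H=5/6$, converges faster than the usual ordinal estimator.

For the Gaussian processes of Theorem 4, the normalized PE tends to $1-H$. For beam wandering in Kolmogorov turbulence this limit is $1/6$ at every delay. Noise and beam smoothing first appear in the term linear in $D$.

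These results have limits. The optical model neglects the outer scale, which will end the plateau in a real chamber, and it has not been fitted to data. The sharp threshold is proved for $D=3$ and $D\to\infty$. For intermediate $D$ we have Eqs. (7) and (8), but not the sign of $c_D$. Equation (14) is asymptotic and is not a numerical approximation at $D=5$. Theorem 3(c) improves a convergence rate, and its benefit at a given record length remains to be measured.
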